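\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bT{\mathbb{T}}
\newcommand\cD{\mathcal{D}}
\newcommand\cU{\mathcal{U}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]

\begin{document}
\title{A global basin of attraction for the non-convex estimation of positive spikes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Off-the-grid spikes are often estimated by a least-squares descent on their amplitudes and positions. Known guarantees ask for a good initialization or for a very large number of fitted spikes. We show that, for separated positive spikes, both requirements disappear when the Fourier measurements are suitably weighted. In every dimension $d\ge3$, the weighted least-squares functional with exactly $k$ spikes has no spurious local minimum. Gradient descent converges to a global minimizer from almost every starting point. Perturbed gradient descent approaches one from every starting point in polynomial time, also under small noise. With three auxiliary coordinates per spike, this holds in any dimension at separation of order $\log^2(f_c)/f_c$, for cutoff frequency $f_c$ and comparable amplitudes. A random variant has measurement count and running time polynomial in the dimension. The proof combines Earnshaw's theorem with the construction of a smoothed Coulomb kernel for which one true spike cannot trap two fitted spikes.
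\end{abstract}

\section{Introduction}

\subsection{Context}
In microscopy and in compressive clustering \cite{Keriven}, the unknown is a positive measure
\[
x_0=\sum_{j=1}^k b_j\delta_{t_j},\qquad 0<b\le b_j\le1 .
\]
We take the $t_j$ in the torus $\bT^d=\bR^d/\bZ^d$. The data are $y=Ax_0+e$, where $e$ is a noise and
\begin{equation}\label{eq:A}
(Ax)_\ell=c_\ell\int e^{-2\pi \mathrm{i}\,\ell\cdot t}\,dx(t),\qquad \ell\in\bZ^d,\quad|\ell|\le f_c .
\end{equation}
The weights $c_\ell$ can be applied after acquisition, so we are free to choose them.

The natural estimator minimizes $\|Ax-y\|_2$ over sums of $k$ spikes. Traonmilin and Aujol \cite{TA} proved that a restricted isometry property (RIP) gives this problem an explicit local basin of attraction. They left open how to reach it. In low-rank matrix recovery, which motivated their study, the question does not arise, because the RIP excludes all spurious local minima \cite{BNS}.

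For spikes the RIP cannot do this. Already for $k=1$, each side lobe of $t\mapsto\mathrm{Re}\langle A\delta_t,y\rangle$ creates a spurious minimum, however low the lobe is. We show that a suitable choice of weights does remove all spurious minima.

\subsection{Parametrization of the model set}
We fit $n\ge k$ spikes, and call them \emph{particles} to tell them from the true spikes. For a small $\alpha>0$, set
\[
\Theta=[\alpha,4+\alpha]^n\times(\bT^d)^n,\qquad \phi(a,s)=\sum_{i=1}^na_i\delta_{s_i},\qquad g(\theta)=\|A\phi(\theta)-y\|_2^2 .
\]
There is no penalty and no separation constraint. To run an unconstrained descent we write
\begin{equation}\label{eq:G}
a_i=a(u_i):=\alpha+4\sin^2u_i,\qquad G(u,s)=g(a,s).
\end{equation}
Every local minimizer of $g$ on $\Theta$ gives a local minimizer of $G$.

\subsection{Basin of attraction and descent algorithms}
\begin{definition}
A point is \emph{$\iota$-stationary} for $G$ if $\|\nabla G\|_2\le\iota$ and $\nabla^2G\succeq-\iota\,\mathrm{Id}$ at that point.
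\end{definition}

We use two known facts.

\begin{proposition}\label{prop:descent}
Let $G$ be a real trigonometric polynomial in $N$ variables, whose gradient and Hessian have Lipschitz constants $L_1$ and $L_2$.
\begin{enumerate}
\item Gradient descent with a fixed step smaller than $1/L_1$ converges to a $0$-stationary point from almost every starting point \cite{AMA,Lee}.
\item From any starting point, perturbed gradient descent returns an $\iota$-stationary point with probability at least $1-\delta$. Its number of steps is polynomial in $L_1$, $L_2$, $\sup G-\inf G$, $1/\iota$ and $\log(N/\delta)$ \cite{Jin}.
\end{enumerate}
\end{proposition}

In the first item, convergence follows from the \L ojasiewicz argument of \cite{AMA}, applied at an accumulation point on the torus. By \cite{Lee}, critical points with a negative Hessian eigenvalue attract only a null set. Our task is therefore to locate all $\iota$-stationary points for some inverse polynomial $\iota$.

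\subsection{Related work}
The local theory of \cite{TA} has been extended to projected descent started from a grid \cite{TAL}, to preconditioned descent \cite{FC} and to variable projection \cite{KFL}. Gradient-MUSIC \cite{FL} has global guarantees for a different, one-spike functional built from a spectral decomposition of the data. For particle descent, global convergence is known in the many-particle limit \cite{CB}, or with an initialization that covers the domain, at a cost exponential in $d$ \cite{Chizat}.

For the related likelihood of Gaussian mixtures, global convergence has been shown with random initialization and over-parametrization \cite{ZXFD}. Absence of spurious optima has been shown in dimension one \cite{EM}. Spikes can also be recovered in polynomial time in high dimension by tensor or hashing methods \cite{HK,KKLZ}, with fewer measurements than we use. Our result concerns the least-squares functional itself. We know of no earlier theorem that excludes its spurious minima in several dimensions with $n=k$ and $k$ arbitrary.

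The use of electrostatics is not new. Panigrahy, Rahimi, Sachdeva and Zhang \cite{PRSZ} applied Earnshaw's theorem and Yukawa-type potentials to learn special neural networks one neuron at a time. Step 1 of our main proof is their idea. Coulomb energies are also known to have no spurious minima on spaces of measures \cite{CGAN,BV}. The instability of coincident units under splitting goes back to \cite{FA}.

These arguments leave one difficulty. With finitely many measurements the kernel is smooth, so it is not harmonic near its peak. Several particles could then be trapped at one spike while another spike is missed. Most of our work goes into excluding this.

\subsection{Contributions and organization of the paper}
Section~\ref{sec:kernel} constructs the weights and studies the particles near one spike. Section~\ref{sec:global} contains the main results.
\begin{enumerate}
\item For $d\ge3$ and $n=k$, all local minima are global, and they attract almost every initialization. For $n>k$, all approximately stationary points are close to $x_0$ (Theorem~\ref{th:main}).
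\item With three auxiliary coordinates, this holds in every dimension, for any number of spikes, within logarithmic factors of the resolution limit (Corollary~\ref{cor:sep}).
\item A random operator gives the same conclusion with polynomial dependence on $d$ (Theorem~\ref{th:high}).
\end{enumerate}
Section~\ref{sec:open} discusses the limits of these results. All proofs are in the Annex.

\section{A Coulomb kernel for spike estimation}\label{sec:kernel}

\subsection{Notations}
Let $d\ge3$ and $\nu=(d-2)/2$. We write $|\cdot|$ for the Euclidean norm or the distance to $0$ on a torus, and $B(r)$ for the closed ball of radius $r$ about $0$. The letters $C,c$ denote positive constants that depend only on $d$. For a positive definite function $K$, we set $\|\xi\|_K^2=\langle\xi,K*\xi\rangle$.

Let $H$ be a smooth radial function with $H(0)=1$ and $\nabla^2H(0)=-h_2\mathrm{Id}$, $h_2>0$. Its \emph{reduced kernel} is
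\[
R_H(t,s)=H(t-s)-H(t)H(s)-h_2^{-1}\,\nabla H(t)\cdot\nabla H(s).
\]
In each variable, $R_H$ and its gradient vanish at the origin. We write $\cD=t\cdot\nabla_t$.

\subsection{Kernel and measurement operator}
We start from the Plummer potential $P(t)=(1+|t|^2)^{-\nu}$ and make it harmonic outside a ball.

\begin{lemma}\label{lem:H}
Let $0<r_0<1/2$. There are $L\ge2$ and $c>0$, depending on $d$ and $r_0$, and a smooth radial $\rho\ge0$ supported in $B(L)$, with the following properties. First, $0\le\hat\rho(\omega)\le c^{-1}e^{-c\sqrt{|\omega|}}$. Second, the Newtonian potential $H=(-\Delta)^{-1}\rho$ is positive and strictly decreasing in $|t|$, with $H(0)=1$ and $\|H-P\|_{C^7(B(1))}\le r_0$. Third,
\begin{align}
\cD\,\frac{R_H(t,s)}{H(t)}&\ge c|t|^2|s|^2&&\text{if }|t|\le0.9,\ |s|\le L,\label{H1}\\
\cD\,\frac{H(t-s)}{H(t)}&\ge c&&\text{if }0.9\le|t|\le|s|\le L,\label{H2}\\
\cD\,\frac{R_H(t,s)}{1-H(t)}&\le-c|s|^2&&\text{if }r_0\le|t|\le L,\ |s|\le|t|.\label{H3}
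\end{align}
\end{lemma}
\begin{proof}See Appendix~\ref{app:kernel}.\end{proof}

Inequalities \eqref{H1} and \eqref{H2} will pull the innermost particle of a cluster onto its spike. Inequality \eqref{H3} will push the outermost particle away when another spike is missed.

We fix $r_0=r_0(d)$ small enough for Step 4 of Appendix~\ref{app:stat}; the requirement made there does not involve $L$. This fixes $L$, $\rho$ and $H$. For a resolution $\sigma>0$, define
\begin{equation}\label{eq:weights}
c_\ell^2=\frac{\sigma^{d-2}\hat\rho(2\pi\sigma\ell)}{1+4\pi^2|\ell|^2},\qquad h(t)=\sum_{\ell\in\bZ^d}c_\ell^2e^{2\pi\mathrm{i}\,\ell\cdot t}.
\end{equation}
Thus $g$ is a smoothed squared Sobolev norm of order $-1$ of the residual.

\begin{assumption}\label{ass}
For a sufficiently small $\kappa=\kappa(d)>0$,
\[
\sigma\le\kappa,\qquad\max_j\sum_{l\ne j}\Big(\frac{\sigma}{|t_j-t_l|}\Big)^{d-2}\le\kappa b,\qquad\alpha\le\frac{\kappa b^3\sigma^d}{n^2},\qquad f_c\ge\frac{\log^2(1/\alpha)}{\kappa\sigma}.
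\]
\end{assumption}

From here to the end of Section~\ref{sec:stat}, \emph{positions are measured in units of $\sigma$}. The torus then has side $1/\sigma$, and the kernel $K(t)=h(\sigma t)$ solves
\begin{equation}\label{eq:pde}
\Delta K=\sigma^2K-\rho .
\end{equation}

\begin{lemma}\label{lem:K}
Let $Y(t)=(1+|t|)^{2-d}$. Then $cY\le K\le CY$. On the fundamental cube centered at $0$, and for $0\le p\le7$,
\[
|\nabla^pK(t)|\le C(1+|t|)^{2-d-p},\qquad|\nabla^p(K-H)(t)|\le C\sigma .
\]
\end{lemma}
\begin{proof}See Appendix~\ref{app:kernel}.\end{proof}

\subsection{Gradient and Hessian of the objective function}
We first study the ideal functional $g_K(\theta)=\|\phi(\theta)-x_0\|_K^2$, and its version $G_K$ in the variables \eqref{eq:G}. Let $\eta=K*(\phi(\theta)-x_0)$. Then
\[
\partial_{a_i}g_K=2\eta(s_i),\qquad\nabla_{s_i}g_K=2a_i\nabla\eta(s_i).
\]
To a direction $(\dot a,\dot s)$ we attach the distribution $v:f\mapsto\sum_i\big(\dot a_if(s_i)+a_i\dot s_i\cdot\nabla f(s_i)\big)$. The second derivative of $g_K$ in this direction is
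\begin{equation}\label{eq:hess}
2\mathcal H(\dot a,\dot s)+4\sum_i\dot a_i\,\dot s_i\cdot\nabla\eta(s_i),\qquad\mathcal H(\dot a,\dot s):=\|v\|_K^2+\sum_ia_i\,\dot s_i^T\nabla^2\eta(s_i)\dot s_i .
\end{equation}
A particle is \emph{active} if $a_i\ge2\alpha$.

\begin{lemma}\label{lem:stat}
Under Assumption~\ref{ass}, the following hold at every $\alpha^{10}$-stationary point of $G_K$.
\begin{enumerate}
\item Every particle has $a_i<3$, $|\nabla\eta(s_i)|\le\alpha^9$ and $\eta(s_i)\ge-C\alpha$.
\item Every active particle has $|\eta(s_i)|\le\alpha^9$.
\item If $\dot a_i=0$ for all inactive $i$, then $\mathcal H(\dot a,\dot s)\ge-C\alpha^8(|\dot a|^2+|\dot s|^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}See Appendix~\ref{app:local}.\end{proof}

\subsection{Control of the residual near one spike}
Consider a spike $b_0\delta_0$ with $b_0>0$, and a nonempty family of particles in $B(L)$ with positive amplitudes. Set $\xi=\sum_ia_i\delta_{s_i}-b_0\delta_0$ and
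\[
\mu=\sum_ia_i-b_0,\qquad q=\sum_ia_is_i,\qquad S=\sum_ia_i|s_i|^2,\qquad Q=|\mu|+|q|+S .
\]
Taylor's formula gives
\begin{equation}\label{eq:taylor}
|\langle\xi,f\rangle-\mu f(0)-q\cdot\nabla f(0)|\le S\|f\|_{C^2},\qquad|\langle\xi,f\rangle|\le Q\|f\|_{C^2},
\end{equation}
with norms taken on any ball about $0$ that contains the particles. The potential $V=H*\xi$ satisfies
\begin{equation}\label{eq:V}
V(t)=V(0)H(t)-h_2^{-1}\nabla V(0)\cdot\nabla H(t)+\sum_ia_iR_H(t,s_i).
\end{equation}

\begin{lemma}\label{lem:one}
Let $\|F\|_{C^3(B(L))}\le\Phi$ and $\eta=V-F$. Suppose that $|\eta(s_i)|$ and $|\nabla\eta(s_i)|$ are at most $\min(\Phi,\Phi^2/b_0)$ for all $i$. Then $Q\le C\Phi$. If moreover $\Phi\le b_0$, then $|\eta(0)|+|\nabla\eta(0)|\le C\Phi^2/b_0$.
\end{lemma}
\begin{proof}See Appendix~\ref{app:local}.\end{proof}

The constants do not depend on the number of particles or on their mutual distances.

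\section{Global basin of attraction}\label{sec:global}

\subsection{Uniform control of the stationary points}\label{sec:stat}

\begin{proposition}\label{prop:main}
Under Assumption~\ref{ass}, consider an $\alpha^{10}$-stationary point of $G_K$. Every active particle lies in one of the disjoint balls $t_j+B(L)$, and each of these balls contains an active particle. The quantity $Q_j$ formed from $b_j\delta_{t_j}$ and the active particles of its ball satisfies $Q_j\le Cn\alpha$.
\end{proposition}
\begin{proof}See Appendix~\ref{app:stat}.\end{proof}

\subsection{Low-pass measurements in the noiseless and noisy case}
We return to the unit torus.

\begin{theorem}\label{th:main}
Let $d\ge3$ and let $A$ be given by \eqref{eq:A} and \eqref{eq:weights}. Suppose that Assumption~\ref{ass} holds and that $\|e\|_2\le\alpha^{20}$.
\begin{enumerate}
\item For $n\ge k$, every $\alpha^{20}$-stationary point of $G$ satisfies $\|\phi(\theta)-x_0\|_h\le Cn^2\alpha$.
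\item For $n=k$, the function $g$ has exactly one local minimizer $\theta^*$ on $\Theta$, up to the order of the particles. It is the global minimizer, and
\[
\sum_j\big(|a_j^*-b_j|^2+\sigma^{-2}|s_j^*-t_j|^2\big)\le Cb^{-4}\|e\|_2^2 .
\]
Up to order, every $0$-stationary point of $G$ gives $\theta^*$, and every $\alpha^{20}$-stationary point gives a parameter within distance $\alpha$ of $\theta^*$.
\item For $n=k$, gradient descent on $G$ with a fixed step smaller than $1/L_1$ converges to a global minimizer from almost every starting point. From every starting point, perturbed gradient descent returns a parameter within $\alpha$ of one with probability at least $1-\delta$, in $\mathrm{poly}(1/\alpha,\log(1/\delta))$ steps.
\end{enumerate}
\end{theorem}
\begin{proof}See Appendix~\ref{app:th}.\end{proof}

A measure $x_0$ on $\bT^d$ can also be viewed as the measure $x_0\otimes\delta_0$ on $\bT^{d+3}$. Its Fourier coefficient at $(\ell,\ell')$ is that of $x_0$ at $\ell$, so no new data are needed. We call the resulting problem the \emph{lifted problem}.

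\begin{corollary}\label{cor:sep}
Let the $t_j$ be $\epsilon$-separated with $\epsilon\le1$, and let $n=k$ and $f_c\ge1$. In each of the following cases, Theorem~\ref{th:main} applies with $1/\alpha$ polynomial in $kf_c/b$ and with weights that depend only on $d,k,b,f_c$:
\begin{align*}
&\text{original problem, }d\ge3:&\epsilon&\ge C\Big(\frac{k^{2/d}}{b}\Big)^{\frac1{d-2}}\,\frac{\log^2(2kf_c/b)}{f_c};\\
&\text{lifted problem, }d\ge1:&\epsilon&\ge C\,b^{-\frac1{d+1}}\,\frac{\log^2(2kf_c/b)}{f_c}.
\end{align*}
\end{corollary}
\begin{proof}See Appendix~\ref{app:th}.\end{proof}

\begin{remark}
Since $k\le C\epsilon^{-d}$, the second condition is of order $\log^2(f_c)/f_c$ when $b$ is a constant. Some separation of order $1/f_c$ is needed for polynomial stability to noise, whatever the method \cite{Moitra}.
\end{remark}

\subsection{Random measurements in high dimension}
The bounds above are polynomial for fixed $d$. To obtain polynomial dependence on $d$, we use the Coulomb weights in a random subspace of fixed dimension $D\ge3$, for instance $D=3$.

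Let $d>D$ and $0<\delta<1$, and let the $t_j\in B(1/4)\subset\bR^d$ be $\epsilon$-separated, $\epsilon\le1$. Draw a uniformly random orthonormal basis. In this basis, write $t=(t',t'')\in\bR^D\times\bR^{d-D}$ and identify positions modulo $\bZ^d$. With $\kappa=\kappa(D)$ and a small $\kappa'=\kappa'(D)$, set
\[
\sigma=\frac{\kappa'\epsilon}{\sqrt d}\Big(\frac{b\delta}{k^2}\Big)^{\frac1{D-2}},\qquad\alpha=\frac{\kappa b^3\sigma^D}{k^2},\qquad f_c=\frac{\log^2(1/\alpha)}{\kappa\sigma},\qquad\lambda=\frac{\alpha^{20}}d .
\]
Let $c_\ell$, for $\ell\in\bZ^D$ with $|\ell|\le f_c$, be the weights \eqref{eq:weights} in dimension $D$. The operator $A$ measures the frequency $(\ell,0)$ with weight $c_\ell$. For each coordinate vector $\mathbf e_p$ of $\bR^{d-D}$, it also measures $(\ell,\mathbf e_p)$ with weight $\lambda c_\ell$.

\begin{theorem}\label{th:high}
Fix $x_0$ and let $n=k$. With probability at least $1-\delta$ over the basis, the following holds for all $\|e\|_2\le\lambda^3$, up to the order of the particles. The function $g$ has exactly one local minimizer $\theta^*$ on $\Theta$. It lies within $C(D)\|e\|_2/(\lambda b)^2$ of the true parameter. Every $0$-stationary point of $G$ gives $\theta^*$, and every $\lambda^3$-stationary point gives a parameter within $\alpha$ of $\theta^*$.

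Both descent guarantees of Theorem~\ref{th:main} therefore hold. For fixed $D$, the number of measurements and the number of steps of perturbed gradient descent are polynomial in $k$, $d$, $1/\epsilon$, $1/b$ and $1/\delta$.
\end{theorem}
\begin{proof}See Appendix~\ref{app:th}.\end{proof}

\section{Towards signed spikes and small sketches?}\label{sec:open}
For separated positive spikes, the spurious minima of least squares can be removed by changing the norm on the data. Several questions remain.

Positivity is used throughout, in particular to bound from below the field of a missed spike. With signed spikes, such fields can cancel to high order. Without lifting, our separation condition contains a power of $k$, and dimensions $1$ and $2$ are not covered. Finally, the constants are not explicit and the exponents are large. The admissible noise is only inverse polynomial, and Theorem~\ref{th:high} uses many more measurements than the $k(d+1)$ unknowns. We do not know whether a sketch of nearly that size can have a landscape with the same quantitative properties.

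\appendix
\section{Annex}

\subsection{Proofs for Section 2.2}\label{app:kernel}

We begin with an inequality for the Plummer potential. The letters $y,z,p,v$ are local to this subsection.

\begin{lemma}\label{lem:W}
Let $\nu\ge1/2$, $0<y<1$ and $-1/2\le z\le2y-y^2$. Set
\begin{gather*}
J(z)=(1-z)^{-\nu}-1-\nu z,\qquad\Lambda=\frac{2\nu y}{1-(1-y)^\nu},\\
W(p)=\Lambda\,(J+\nu p)-2\nu p(1-y)-\big(z(1-2y)+p\big)J' .
\end{gather*}
Then $W(0)\ge0$ and $W(y^2)>0$.
\end{lemma}

\begin{proof}
We have $\Lambda>2(1-y)$, because $1-(1-y)^\nu\le-\nu\log(1-y)<\nu y/(1-y)$. For $z\le0$ we have $J'\le0$, and $0\le zJ'\le2J$ since $J'''>0$. Both claims follow in that case.

Now let $z>0$ and $p\in\{0,y^2\}$. Put $v=1-z\ge(1-y)^2$ and $\omega=(z(1-2y)+p)/v$. The identity $z(1-2y)+y^2=2yv-(v-(1-y)^2)$ gives $\omega\le2y$. If $\omega\le0$, then clearly $W>0$, so assume $\omega>0$. For $p=y^2$ we have $\omega=z+(z-y)^2/v$.

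\emph{The case $\nu=1/2$.} Let $\gamma=\sqrt v$ and $\beta=\sqrt{1-y}$, so that $\beta^2\le\gamma<1$. Then $\Lambda=1+\beta$, $\Lambda-2(1-y)\ge y$ and
\[
J=\frac{(1-\gamma)^2(2+\gamma)}{2\gamma},\qquad vJ'=\frac{1-\gamma^3}{2\gamma}=\frac J2+\frac{3z}4,\qquad W\ge(1+\beta)J+\frac{py}2-\omega vJ' .
\]
There are three subcases.
\begin{itemize}
\item If $p=0$, then $\omega\le(1-\gamma^2)\beta^4/\gamma^2\le(1-\gamma)(1+\beta)$. Since $1-\gamma^3<(1-\gamma)(2+\gamma)$, we get $W>0$.
\item If $p=y^2$ and $z\ge y$, then $\gamma\le\beta$ and $z-y=\beta^2-\gamma^2\le\gamma(1-\gamma)$. Hence $\omega\le2(1-\gamma)$. Since $2(1+\gamma+\gamma^2)\le(1+\gamma)(2+\gamma)$, we get $W\ge y^3/2$.
\item If $p=y^2$ and $z\le y$, then $\omega\le z+y(y-z)\le y$. Hence $1+\beta-\omega/2\ge2-3y/2\ge1/2$. With $J\ge\frac38z^2+\frac5{16}z^3$, we get
\[
W\ge\tfrac12y^3-\tfrac34y^2z+\tfrac3{16}yz^2+\tfrac5{32}z^3\ge\tfrac14(y-z)^2(2y+z)+\tfrac3{32}z^3>0 .
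\]
\end{itemize}

\emph{The case $\nu>1/2$.} Fix $y,z,p$, and consider for all real $\nu$
\[
U(\nu)=2y\big(v^{-\nu}-1-\nu z+\nu p\big)-\big(1-(1-y)^\nu\big)\big(2p(1-y)+\omega(v^{-\nu}-v)\big).
\]
For $\nu>0$ this equals $(1-(1-y)^\nu)W/\nu$. Up to an affine function of $\nu$, it is
\[
(2y-\omega)v^{-\nu}+\omega\,\big((1-y)/v\big)^\nu+\text{const}\cdot(1-y)^\nu .
\]
So $(1-y)^{-\nu}U''(\nu)$ is nondecreasing. Moreover $U(-1)=U(0)=0<U(1/2)$. If $U(\nu)\le0$ for some $\nu>1/2$, the mean value theorem makes $U'$ successively zero, positive and negative. Then $U''$ takes a positive value before a negative one, which is impossible.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:H}]
\emph{Construction.} We have $\rho_P:=-\Delta P=d(d-2)(1+|t|^2)^{-\nu-2}$. This is a mixture of Gaussians, so it is positive definite. Let $\chi$ be the convolution square of the bump $\exp(-1/(1-4|t|^2))\mathbf 1_{|t|<1/2}$, normalized by $\chi(0)=1$. Put $\rho=Z_L\,\rho_P\,\chi(\cdot/L)$, with $Z_L$ chosen so that $H(0)=1$. Then $\rho$ is nonnegative, positive definite and supported in $B(L)$. It is of Gevrey class $2$, which gives the decay of $\hat\rho$.

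Let $L\to\infty$. Then $Z_L\to1$, and every derivative of $\rho-\rho_P$ tends to $0$ in $L^1\cap L^\infty$. Hence $H\to P$ uniformly with all derivatives. In the radial variable,
\[
H'(r)=-r^{1-d}\int_0^r\rho(u)u^{d-1}\,du,\qquad H''=-\rho-(d-1)H'/r .
\]
Since $\rho_P$ is integrable, $H'/P'\to1$ and then $H/P\to1$, uniformly in $r$. It follows that
\begin{equation}\label{eq:close}
|\nabla^i(H-P)|\le o(1)(1+r)^{2-d-i}\quad(i\le2),\qquad|\nabla^3H|\le C(1+r)^{-d-1},
\end{equation}
with $C$ independent of $L$.

\emph{Formulas for $P$.} Put
\[
y=\frac{|t|^2}{1+|t|^2},\qquad p=\frac{y|s|^2}{1+|s|^2},\qquad z=p+\frac{2\,t\cdot s}{(1+|t|^2)(1+|s|^2)} .
\]
Then $1+|t-s|^2=(1-z)(1+|t|^2)(1+|s|^2)$. Direct computation gives
\[
R_P(t,s)=P(t)P(s)\,(J(z)+\nu p),\qquad\cD z=z(1-2y)+p,\qquad\cD p=2p(1-y).
\]

\emph{Proof of \eqref{H1}.} For $|t|\le0.9$ we have $y<0.45$. Since $zJ'\ge0$ and $J'\ge-\nu$,
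\[
\cD\,\frac{R_P(t,s)}{P(t)}\ge\nu p(1-2y)P(s)\ge c|t|^2\min(1,|s|^2)P(s).
\]
The difference $R_H/H(t)-R_P/P(t)$ vanishes to second order at the origin in each variable. Its image under $\cD$ is therefore $o(1)|t|^2|s|^2$ for $|s|\le1$. For $|s|\ge1$ it is $o(1)|t|^2P(s)$, by \eqref{eq:close}. So \eqref{H1} holds for large $L$.

\emph{Proof of \eqref{H2}.} Let $r=|t|$ and $u=|t-s|$. Put $m(u)=-H'(u)/(uH(u))$, which equals $(1+o(1))\,2\nu/(1+u^2)$ uniformly in $u$. Then
\[
\cD\log\frac{H(t-s)}{H(t)}=m(r)r^2-m(u)\,t\cdot(t-s).
\]
For $|s|\ge r\ge0.9$ we have $t\cdot(t-s)\le\min(u^2/2,ru)$, and
\[
\frac{\min(u^2/2,ru)}{1+u^2}\le\frac{2r^2}{1+4r^2}\le0.86\,\frac{r^2}{1+r^2}.
\]
So the derivative is positive for large $L$. Compactness gives \eqref{H2}.

\emph{Proof of \eqref{H3} for large $r=|t|$.} In this paragraph, constants are uniform in large $L$. Let $E=-\cD H(t)/(1-H(t))$, which is comparable to $r^{2-d}$. Let $f(s)=t\cdot\nabla H(t-s)-EH(t-s)$. The left side of \eqref{H3}, multiplied by $1-H(t)$, equals
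\[
\Psi(s)=f(s)+EH(s)+h_2^{-1}\nabla f(0)\cdot\nabla H(s).
\]
We have $f(0)=-E$, and $|\nabla f|+|\nabla^2f|\le CE/r$ on $B(r/2)$. Hence
\[
\Psi(s)\le-E(1-H(s))+CE|s|^2/r\qquad\text{on }B(r/2).
\]
For $|s|\le r$ we have $t\cdot(t-s)\ge u^2/2$ with $u=|t-s|\le2r$. Treating $u\le1$ and $u\ge1$ separately gives $f(s)\le-u|H'(u)|/2-EH(u)\le-cE$. Hence
\[
\Psi(s)\le E\,(-c+H(s)+C/r)\qquad\text{on }B(r).
\]
Choose $r_2$ such that $H(r_2)\le c/2$. Use the first bound for $|s|\le r_2$ and the second for $|s|\ge r_2$. This proves \eqref{H3} for $r\ge r_1$, where $r_1$ depends only on $d$.

\emph{Proof of \eqref{H3} for $r_0\le r\le r_1$.} For $|s|\le|t|$ we have $0\le p\le y^2$ and $-1/2\le z\le2y-y^2$. The formulas for $P$ give
\[
\cD\,\frac{R_P(t,s)}{1-P(t)}=-\frac{P(t)P(s)}{1-P(t)}\,W(p).
\]
As $W$ is affine, Lemma~\ref{lem:W} and compactness give $W(p)\ge pW(y^2)/y^2\ge c|s|^2$, with $c$ independent of $L$. Replacing $P$ by $H$ changes the left side by $o(1)|s|^2$, because the difference vanishes to second order at $s=0$. Taking $L$ large ends the proof.
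\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:K}]
We have $K=\sigma^{d-2}\Gamma(\sigma\cdot)*\rho$, where $\Gamma$ is the Green function of $1-\Delta$ on $\bT^d$. It is the periodized Bessel kernel. So it is positive, comparable to $|t|^{2-d}$, and satisfies $|\nabla^p\Gamma|\le C|t|^{2-d-p}$. On $[-2/3,2/3]^d$ it differs from the Newtonian kernel by at most $C|t|^{3-d}$. For the bounds on $K$, put the derivatives on $\Gamma$ when $|t|\ge2L$ and on $\rho$ otherwise. For the bound on $K-H$, put them on $\rho$.
\end{proof}

\subsection{Proofs for Sections 2.3 and 2.4}\label{app:local}

\begin{proof}[Proof of Lemma~\ref{lem:stat}]
The bound on $\nabla\eta(s_i)$ follows from $a_i\ge\alpha$. We have
\[
\partial_{u_i}G_K=2\eta(s_i)a'(u_i),\qquad\partial_{u_i}^2G_K=2K(0)a'(u_i)^2+2\eta(s_i)a''(u_i),
\]
with $a'=8\sin u\cos u$ and $a''=8\cos2u$.

If $t_j$ is the spike nearest to $t$, then $|t-t_l|\ge|t_j-t_l|/2$ for all $l$. So $K*x_0\le K(0)+C\kappa\le2K(0)$. If $a_i\ge3$, then $\eta(s_i)\ge K(0)\ge1/2$. This forces $|a'(u_i)|\le\alpha^{10}$, then $a''(u_i)\le-7$ and $\partial_{u_i}^2G_K\le-6$, a contradiction.

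An active particle thus has $|a'(u_i)|\ge2\sqrt\alpha$, which gives item 2. An inactive one has $a'(u_i)^2\le16\alpha$ and $a''(u_i)\ge4$, which gives $\eta(s_i)\ge-C\alpha$.

For item 3, test $\nabla^2G_K$ on $(\dot u,\dot s)$, where $\dot u_i=\dot a_i/a'(u_i)$ for active $i$ and $\dot u_i=0$ otherwise. The result is \eqref{eq:hess} plus $2\sum_i\eta(s_i)a''(u_i)\dot u_i^2$. Since $|\dot u|^2\le|\dot a|^2/(4\alpha)$, items 1 and 2 give the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
By homogeneity, take $b_0=1$. We have $|V(s_i)|\le2\Phi$, and $c\le H\le1$ on $B(2L)$. Hence $c-2\Phi\le\sum_ia_i\le C(1+\Phi)$. The lemma is then immediate unless $\Phi$ is smaller than a constant of our choice. So assume that it is. In particular $c\le\sum_ia_i\le C$ and $Q\le C$.

Since $\nabla H$ is odd, $\langle\xi,\nabla V\rangle=0$. Also $\langle\xi,V\rangle=\|\xi\|_H^2$. Inserting $V=\eta+F$ and using \eqref{eq:taylor} gives
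\begin{equation}\label{eq:balance}
|\nabla\eta(0)|+\big|\eta(0)+\|\xi\|_H^2\big|\le C(Q\Phi+\Phi^2).
\end{equation}

Next, $Q$ and $\|\xi\|_H$ are comparable. The bound $\|\xi\|_H\le CQ$ follows from \eqref{eq:taylor}. Conversely, $\|V\|_{C^1}\le C\|\xi\|_H$ by Cauchy--Schwarz. Integrating \eqref{H1} along a ray gives $R_H(t,s)\ge c|s|^2$ for $|t|=1/2$. So \eqref{eq:V} gives $S\le C\|\xi\|_H$. The same bound for $\mu$ and $q$ follows from
\begin{equation}\label{eq:mono}
V(0)=\mu+O(S),\qquad\nabla V(0)=h_2q+O(S).
\end{equation}

Let $s_1$ be the particle nearest to $0$, and $r=|s_1|$. Then $S\ge cr^2$ and $\cD(V/H)(s_1)=O(\Phi)$. If $r\ge0.9$, then \eqref{H2} gives $\cD(V/H)(s_1)\ge c$, which is impossible for small $\Phi$. So $r<0.9$. By \eqref{eq:balance}, $\nabla V(0)=O(\Phi)$. Now \eqref{eq:V} and \eqref{H1} give $r^2S\le C\Phi$, and so $r^4\le C\Phi$.

Apply the trapezoid rule to the derivative of $\eta$ along $[0,s_1]$. As $\|\eta\|_{C^3}\le C(Q+\Phi)$, it yields
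\[
|\eta(0)|\le C\Phi^2+r|\nabla\eta(0)|+Cr^3(Q+\Phi).
\]
With $r^2\le CQ$ and \eqref{eq:balance}, we obtain
\[
Q^2\le C\|\xi\|_H^2\le C(Q\Phi+\Phi^2)+CrQ^2 .
\]
The last term is absorbed because $r$ is small. Thus $Q\le C\Phi$, and \eqref{eq:balance} gives the second claim.
\end{proof}

\subsection{Proofs for Section 3.1}\label{app:stat}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Here $o(1)$ denotes a quantity that tends to $0$ with $\kappa$, uniformly in everything except $d$. The spikes are at mutual distance at least $\kappa^{-1/(d-2)}$.

\medskip\noindent\emph{Step 1: active particles are near spikes.}
Let particle $i$ be active, and put $\eta_i=\eta-a_iK(\cdot-s_i)$. Move only $s_i$, and sum $\mathcal H$ over the $d$ coordinate directions. The sum equals $a_i\Delta\eta_i(s_i)$. If $s_i$ is farther than $L$ from every spike, then \eqref{eq:pde} and $\rho\ge0$ give
\[
a_i\Delta\eta_i(s_i)\le a_i\sigma^2\big(\eta(s_i)-a_iK(0)\big)\le-\sigma^2\alpha^2\le-\alpha^3 .
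\]
This contradicts Lemma~\ref{lem:stat}.

\medskip\noindent\emph{Step 2: the missed spikes control the residual.}
Let $I$ be the set of $j$ whose ball contains an active particle. For $j\in I$, let $\xi_j$ be the sum of these active particles minus $b_j\delta_{t_j}$. The field of the missed spikes is
\[
\psi=\sum_{l\notin I}b_lK(\cdot-t_l).
\]
We use the classical ``3G'' inequality $Y(u)Y(u')\le CY(u+u')(Y(u)+Y(u'))$, which holds because $\max(|u|,|u'|)\ge|u+u'|/2$. For every $I'\subset I$ and every $t$, it gives
\begin{equation}\label{eq:3G}
\sum_{l\in I'}Y(t-t_l)\psi(t_l)\le C\psi(t)\Big(\kappa+\sum_{l\in I'}Y(t-t_l)\Big).
\end{equation}

For $j\in I$, write $\eta=H*\xi_j-F_j$ on $t_j+B(L)$. The inactive particles have total mass at most $2n\alpha$. By Lemma~\ref{lem:K} and \eqref{eq:taylor}, we have on this ball
\begin{equation}\label{eq:F}
\|F_j-\psi(t_j)\|_{C^4}\le o(1)\psi(t_j)+C\Big(\sum_{l\in I\setminus\{j\}}Q_lY(t_j-t_l)+\sigma Q_j+n\alpha\Big).
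\end{equation}
If $I\neq\emptyset$, let $X=\max_{j\in I}Q_j/(\psi(t_j)+n\alpha)$. Apply Lemma~\ref{lem:one} with $\Phi=\|F_j\|_{C^3}+\alpha$. Together with \eqref{eq:3G} and \eqref{eq:F}, it gives $X\le C+C\kappa X$. Therefore
\begin{equation}\label{eq:Q}
Q_j\le C(\psi(t_j)+n\alpha)\qquad(j\in I).
\end{equation}

If $|I|=k$, then $\psi=0$ and the proof is complete. \emph{Suppose from now on that $|I|<k$.} Then $\psi\ge cb\sigma^{d-2}$ everywhere, so $n\alpha=o(\psi)$.

In Steps 3 and 4 we fix $j\in I$, move $t_j$ to $0$, and drop the index from $\xi_j,F_j,Q_j$. Let $\psi_0=\psi(t_j)$, so that $\alpha\le\psi_0\le C\kappa b_j$. By \eqref{eq:3G}--\eqref{eq:Q},
\[
\|F-\psi_0\|_{C^4}=o(\psi_0),\qquad Q\le C\psi_0 .
\]
Lemma~\ref{lem:stat} and the second claim of Lemma~\ref{lem:one} then show that $V=H*\xi$ satisfies
\begin{equation}\label{eq:flat}
V=\psi_0+o(\psi_0),\quad\nabla V=o(\psi_0)\qquad\text{at $0$ and at each active particle in $B(L)$.}
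\end{equation}

\medskip\noindent\emph{Step 3: the active particles of the cluster lie in $B(r_0)$.}
Rewrite \eqref{eq:V} as
\[
\sum_ia_i\frac{R_H(t,s_i)}{1-H(t)}=V(0)+\frac{V(t)-V(0)+h_2^{-1}\nabla V(0)\cdot\nabla H(t)}{1-H(t)} .
\]
Suppose that the outermost active particle is at a point $t$ with $|t|\ge r_0$. Evaluate the identity there. By \eqref{eq:flat} and $|R_H(t,s)|\le C|s|^2$, we get $S\ge c\psi_0$. Now apply $\cD$ at the same point. By \eqref{H3} and \eqref{eq:flat}, we get $S=o(\psi_0)$. This is a contradiction.

\medskip\noindent\emph{Step 4: they are within $\alpha$ of each other.}
Suppose that two of them satisfy $s_2=s_1+\delta w$, with $|w|=1$ and $\delta\ge\alpha$. We exhibit a direction of negative curvature. The constants in $O(\cdot)$ below involve only derivatives of $P$ on $B(1)$, so they do not depend on $r_0$ or $L$.

Let $M=\sum_ia_i(w\cdot s_i)^2\le S$ and $m_i=\nu(\nu+1)\cdots(\nu+i-1)$. Then
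\[
P(t)=1-m_1|t|^2+\tfrac12m_2|t|^4-\tfrac16m_3|t|^6+\cdots .
\]
Expand $H(t-s_i)$ to second order in $s_i$, and use $\|H-P\|_{C^7(B(1))}\le r_0$. On $B(r_0)$ this gives
\begin{align*}
\partial_w^2V&=2\big(m_2(S+2M)-m_1\mu\big)+O(r_0Q),\\
\partial_w^4V&=12\big(m_2\mu-m_3(S+4M)\big)+O(r_0Q).
\end{align*}

Let $f(\tau)=\eta(s_1+\tau w)$ on $[0,\delta]$, and let $f_0$ be its cubic Hermite interpolant at the endpoints. By Lemma~\ref{lem:stat}, $f_0''=O(\alpha^9\delta^{-2})$. By Rolle's theorem, $(f-f_0)''$ has a zero. At that point $\partial_w^2V=o(\psi_0)$, so
\[
\mu=(\nu+1)(S+2M)+O(r_0Q)+o(\psi_0).
\]
By \eqref{eq:mono} and \eqref{eq:flat}, we also have $q=O(S)+o(\psi_0)$ and $\psi_0=O(Q)$. For small $r_0$, these three relations give $Q=O(S)$. Substituting for $\mu$, and taking $r_0$ small again,
\[
f^{(4)}=-12m_2\big(S+(2\nu+6)M\big)+O(r_0S)+o(S)\le-12m_2(2\nu+6)M .
\]
By the Hermite remainder formula, $(f-f_0)''$ at either endpoint equals $\delta^2/12$ times a value of $f^{(4)}$. Hence
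\begin{equation}\label{eq:curv}
\partial_w^2\eta(s_i)\le-m_2(2\nu+6)M\delta^2+O(\alpha^9\delta^{-2})\qquad(i=1,2).
\end{equation}

Move only these two particles, with
\[
\dot s_i=\frac{w}{a_i\delta^2},\qquad\dot a_2=-\dot a_1=\frac{\nu+1}\delta-\frac2{\delta^3}.
\]
The distribution $v$ is then the third divided difference at $(s_1,s_1,s_2,s_2)$, plus $\nu+1$ times the first divided difference at $(s_1,s_2)$. These differences are averages of $\partial_w^3/6$ and of $\partial_w$ over the segment. Therefore
\[
\|v\|_K^2=\tfrac{10}3m_3-4(\nu+1)m_2+2(\nu+1)^2m_1+O(r_0)+o(1)=\tfrac{4\nu+14}3\,m_2+O(r_0)+o(1).
\]
Cauchy--Schwarz gives $\delta^2\le M(1/a_1+1/a_2)$. With \eqref{eq:curv}, we obtain
\[
\mathcal H(\dot a,\dot s)\le m_2\Big(\frac{4\nu+14}3-2\nu-6\Big)+O(r_0)+o(1)\le-1
\]
for small $r_0$, since $m_2(2\nu+4)/3\ge5/4$. This completes the choice of $r_0$. As $|\dot a|^2+|\dot s|^2\le C\alpha^{-6}$, we have a contradiction with Lemma~\ref{lem:stat}.

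\medskip\noindent\emph{Step 5: every particle sits on a spike of $I$.}
For $j\in I$, the active cluster has diameter at most $\alpha$ and mass comparable to $b_j$, and $|q|\le C\psi(t_j)$. So its particles lie within $C\psi(t_j)/b_j+\alpha$ of $t_j$, and $S=o(\psi(t_j))$. By \eqref{eq:mono} and \eqref{eq:flat}, $\mu=(1+o(1))\psi(t_j)$ and $q=o(\psi(t_j))$. Thus
\begin{equation}\label{eq:near}
\eta=\psi(t_j)\big(H(\cdot-t_j)-1\big)+o(\psi(t_j))\qquad\text{in }C^2(t_j+B(L)).
\end{equation}
Moreover, on the whole torus, $K*\xi_j=(1+o(1))\psi(t_j)K(\cdot-t_j)$.

Let $t$ be any point, and let $t_j$ be the nearest spike with $j\in I$. By \eqref{eq:3G}, the other clusters contribute $o(\psi(t))$ to $\eta(t)$. If $|t-t_j|\le\kappa^{-1/(2d-4)}$, then $\psi(t_j)=(1+o(1))\psi(t)$. Otherwise $H(t-t_j)=o(1)$, and cluster $j$ also contributes $o(\psi(t))$ by \eqref{eq:3G}. In both cases,
\[
\eta(t)=\psi(t)\big(H(t-t_j)-1+o(1)\big).
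\]
If $I$ is empty, the same formula holds without the term $H$. But every particle, active or not, has $\eta(s_i)\ge-C\alpha=-o(\psi(s_i))$. So $I$ is nonempty, and every particle is at distance $o(1)$ from some $t_j$ with $j\in I$.

\medskip\noindent\emph{Step 6: two particles on one spike split.}
Since $n\ge k>|I|$, two particles $s_1,s_2$ are at distance $o(1)$ from the same $t_j$. By \eqref{eq:near}, $\nabla^2\eta\preceq-c\alpha\,\mathrm{Id}$ on a ball that contains both. As $|\nabla\eta(s_i)|\le\alpha^9$, this gives $|s_1-s_2|\le C\alpha^8$.

Take $\dot a=0$, $\dot s_1=w/a_1$ and $\dot s_2=-w/a_2$, for a unit vector $w$. Then
\[
\mathcal H(0,\dot s)\le C|s_1-s_2|^2-c\alpha\le-c\alpha/2 .
\]
Lemma~\ref{lem:stat} gives $\mathcal H(0,\dot s)\ge-C\alpha^6$. This contradiction shows that $|I|=k$.
\end{proof}

\subsection{Proofs for Sections 3.2 and 3.3}\label{app:th}

\begin{proof}[Proof of Theorem~\ref{th:main}]
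We measure positions in units of $\sigma$. As $\sigma\le1$, this preserves $\iota$-stationarity. The decay of $\hat\rho$ and the assumption on $f_c$ give
\[
\sum_{|\ell|>f_c}c_\ell^2(1+\sigma|\ell|)^2\le C\sigma^{-2}e^{-c\sqrt{\sigma f_c}}\le\alpha^{20}.
\]
The first two derivatives of $s\mapsto A\delta_s$ are bounded by $C$. Hence the gradients and Hessians of $g-g_K$ and of $G-G_K$ have norm at most $Cn^3(\alpha^{20}+\|e\|_2)\le\alpha^{11}$.

So every $\alpha^{20}$-stationary point of $G$ is $\alpha^{10}$-stationary for $G_K$. Proposition~\ref{prop:main} gives $\|\phi(\theta)-x_0\|_K\le C\sum_jQ_j+Cn\alpha\le Cn^2\alpha$. This is item 1.

Let $n=k$. Each ball then contains exactly one particle. After reordering, the parameter lies in the convex set
\[
\cU=\{|a_j-b_j|\le Ck\alpha,\ |s_j-t_j|\le Ck\alpha/b\ \text{ for all }j\},
\]
which is interior to $\Theta$. On $\cU$, consider the Gram matrix for $K$ of the distributions $\delta_{s_j}$ and their first derivatives. Its diagonal blocks are $\mathrm{diag}(1,h_2\mathrm{Id})+O(\sigma)$. In each row, the norms of the off-diagonal blocks sum to $O(\kappa)$. Thus
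\[
cb^2(|\dot a|^2+|\dot s|^2)\le\|v\|_K^2\le C(|\dot a|^2+|\dot s|^2).
\]
Also $\|\eta\|_{C^2}\le Ck^2\alpha/b\le C\kappa b^2$. By \eqref{eq:hess}, $g$ is $cb^2$-strongly convex on $\cU$.

A global minimizer $\theta^*$ exists by compactness. Up to order, every $0$-stationary point of $G$, and hence every local minimizer of $g$, gives a critical point of $g$ in $\cU$. There is at most one such point, so it is $\theta^*$.

At the true parameter we have $\|\nabla g\|_2\le C\|e\|_2$, because $\|Av\|_2\le\|v\|_K$. At an $\alpha^{20}$-stationary point we have $\|\nabla g\|_2\le\alpha^{19}$. Strong convexity turns these into the two distance bounds of item 2.

Finally, $G$ and its derivatives up to order three are bounded by a power of $1/\alpha$. Item 3 follows from Proposition~\ref{prop:descent}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sep}]
Let $D=d$ for the original problem and $D=d+3$ for the lifted one. With $\kappa=\kappa(D)$, take $\alpha=\kappa b^3f_c^{-D}/k^2$ and $\sigma=\log^2(1/\alpha)/(\kappa f_c)\ge1/f_c$. By a volume argument, the $i$-th nearest neighbor of $t_j$ is at distance at least $c\epsilon i^{1/d}$. The sum in Assumption~\ref{ass} is therefore at most
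\[
C(\sigma/\epsilon)^{D-2}\sum_{i<k}i^{-(D-2)/d}.
\]
The last sum is at most $Ck^{2/d}$ for $D=d$, and at most $C$ for $D=d+3$. The stated conditions then imply Assumption~\ref{ass}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:high}]
In this proof, constants depend only on $D$.

\emph{The projected spikes.} Let $Z$ be a standard Gaussian vector in $\bR^d$. Its norm and direction are independent. By Jensen's inequality,
\[
\mathbb E\,(|Z'|/|Z|)^{2-D}=\frac{\mathbb E|Z'|^{2-D}}{\mathbb E|Z|^{2-D}}\le Cd^{(D-2)/2}.
\]
The sum of $(\sigma/|t_j'-t_l'|)^{D-2}$ over all pairs thus has expectation at most $Ck^2(\sigma\sqrt d/\epsilon)^{D-2}$. For small $\kappa'$ this is at most $\delta\kappa b$. By Markov's inequality, the $t_j'$ satisfy Assumption~\ref{ass} with probability at least $1-\delta$. We work on this event.

\emph{The first $D$ coordinates.} Write
\[
g=g_0(a,s')+\lambda^2\sum_{p=1}^{d-D}g_p .
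\]
Here $g_0$ is the functional of Theorem~\ref{th:main} for the projected spikes. The term $g_p$ collects the frequencies $(\ell,\mathbf e_p)$; it has weights $c_\ell$ and a noise of norm at most $\lambda^2$. Its gradient and Hessian have norm at most $Ck^3\sigma^{-2}\le\alpha^{-2}$.

Hence, at a $\lambda^3$-stationary point of $G$, the pair $(u,s')$ is $\alpha^{20}$-stationary for the projected problem. After reordering, $(a,s')$ lies in the set $\cU$ of the previous proof.

\emph{The other coordinates.} Fix $p$ and let $\vartheta_j=2\pi(s''_{j,p}-t''_{j,p})$. Let $h_A$ be the sum defining $h$, restricted to $|\ell|\le f_c$. For $(a,s')\in\cU$, expanding the square gives
\[
g_p=-2\sum_ja_jb_j\,h_A(s_j'-t_j')\cos\vartheta_j+\mathcal R_p .
\]
The coefficient of $-\cos\vartheta_j$ lies between $b_j^2$ and $3b_j^2$. Apart from terms that do not depend on $\vartheta$, the remainder $\mathcal R_p$ contains the noise and the interactions between different indices.

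By Assumption~\ref{ass} and Lemma~\ref{lem:K}, $|\partial_{\vartheta_j}\mathcal R_p|\le C\kappa bb_j\le C\kappa b_j^2$. The $\ell^1$ norm of the $j$-th row of $\nabla^2_\vartheta\mathcal R_p$ obeys the same bound. Stationarity therefore gives $|\sin\vartheta_j|\le C\kappa$ and $\cos\vartheta_j\ge-C\kappa$. Hence $|\vartheta_j|\le C\kappa$ modulo $2\pi$. On this box, Gershgorin's theorem gives $\nabla^2_\vartheta g_p\succeq cb^2\mathrm{Id}$.

\emph{Conclusion.} Up to order, all $\lambda^3$-stationary points lie in the product of $\cU$ and these boxes. On this convex set, the Hessian of $g$ has diagonal blocks bounded below by $cb^2$ in $(a,s'/\sigma)$ and by $c\lambda^2b^2$ in $s''$. The off-diagonal block has norm at most $\lambda^2d\alpha^{-2}=\lambda\alpha^{18}$. So $g$ is $c\lambda^2b^2$-strongly convex there.

At the true parameter, $\|\nabla g\|_2\le C\|e\|_2$. At a $\lambda^3$-stationary point, $\|\nabla g\|_2\le\lambda^3/\sqrt\alpha$. Uniqueness and the two distance bounds follow as in the proof of Theorem~\ref{th:main}. There are at most $d(2f_c+1)^D$ measurements, and Proposition~\ref{prop:descent} gives the descent guarantees.
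\end{proof}

\end{document}
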